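# Jacobi polynomials with arbitrary parameters: orthogonality contours that carry the zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all complex $\alpha,\beta$ for which $P_n^{(\alpha,\beta)}$ is not identically zero, we characterize it by exactly $n$ orthogonality conditions on at most three contours. If $\operatorname{Re}\alpha$, $\operatorname{Re}\beta$ and $\operatorname{Re}(\alpha+\beta)$ are not integers, we show that its zeros are the values at consecutive integers of at most three univalent functions on strips. Each of these "strings" of zeros lies on one of the contours, and its length equals the number of conditions on that contour. This proves, for every $n$, an observation that Kuijlaars, Martínez-Finkelshtein and Orive left open, and extends it to complex parameters. We deduce estimates for the zeros with absolute constants.

## 1. Known results and what is new

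Let $n\ge1$, $P=P_n^{(\alpha,\beta)}$ and $w(z)=(1-z)^\alpha(1+z)^\beta$. Write $\mathcal P_d$ for the polynomials of degree at most $d$, with $\mathcal P_{-1}=\{0\}$.

**Orthogonality.** Kuijlaars, Martínez-Finkelshtein and Orive [1] proved that $P$ is orthogonal to $\mathcal P_{n-1}$ with respect to $w\,dz$ on the Pochhammer contour. They showed that this characterizes $P$ if $-n-\alpha-\beta,\ n+\alpha,\ n+\beta\notin\mathbb N$. Some restriction is needed: for integer $\alpha,\beta$ all the integrals vanish. For real $\alpha,\beta$ with $\alpha,\beta,\alpha+\beta\notin\mathbb Z$, they also characterized $P$ by $n$ conditions distributed over at most three plane contours.

Formal and finite-part orthogonality for complex parameters are treated in [2, 3], with negative integers excluded. Those values have been handled by Sobolev forms, which involve derivatives [4, 5].

**Zeros.** At the end of [1] it is observed numerically that the number of zeros on each contour equals the number of orthogonality conditions on it. For $P_{75}^{(-37.4,-25.1)}$ these numbers are $13$, $25$ and $37$. The authors write: "We cannot prove this experimental fact", and propose to establish it asymptotically.

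The later descriptions of these curves that I know are all asymptotic as $n\to\infty$. See [6, 7, 8] for real parameters and [9, 10] for complex ones. For fixed $n$ and real parameters, the numbers of real and non-real zeros are classical ([11, 12], [13, §6.72]). Exact curves are known in symmetric cases such as [14].

**New results.**

* Theorem A characterizes $P$ by $n$ contour conditions whenever $P\not\equiv0$. This removes all the parameter restrictions of [1], including integer parameters and degree reduction.
* Theorem B and its corollary prove the observation of [1] for every $n$. The result covers all regimes of [1], and complex parameters as well.
* Theorem C shows that the zeros are regularly spaced along trajectories of an explicit quadratic differential, with error constants independent of $n,\alpha,\beta$.

The method for Theorem B descends from Klein's and Van Vleck's dissection of circular triangles [11, 12], now called grafting. See [15, 16] for grafting on punctured spheres and [17] for its relation to the Schwarzian derivative. No results from these papers are used in the proofs.

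## 2. Statements

### Notation

Put
$$(a_1,a_2,a_3)=(1,-1,\infty),\qquad(\theta_1,\theta_2,\theta_3)=(-\alpha,\,-\beta,\,2n+1+\alpha+\beta),$$
$$t_j=\operatorname{Re}\theta_j,\qquad m_j=\max(0,\lfloor t_j\rfloor).$$
Thus $\theta_1+\theta_2+\theta_3=2n+1$. The formula
$$P(z)=2^{-n}\sum_{k=0}^n\binom{n+\alpha}{n-k}\binom{n+\beta}{k}(z-1)^k(z+1)^{n-k}$$
shows that $P\equiv0$ exactly when all three $\theta_j$ lie in $\{1,\dots,n\}$. We assume throughout that $P\not\equiv0$.

For $q\in\mathcal P_{n-1}$ let $\operatorname{ord}_jq$ be its order of vanishing at $a_j$, where $\operatorname{ord}_3q=n-1-\deg q$. Let $p\in\mathcal P_n$. In a local coordinate $\zeta$ at $a_j$, the form $qpw\,dz$ is $\zeta^{\operatorname{ord}_jq-\theta_j}$ times a holomorphic form.

The six Möbius maps that permute the $a_j$ act on $p$ and $q$, viewed as binary forms of degrees $n$ and $n-1$. They permute the $\theta_j$, and they carry $P$ to a nonzero multiple of the Jacobi polynomial with the permuted parameters [13, (4.1.3), (4.22.1)]. We may therefore assume
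$$t_1\le t_2\le t_3 .$$

A *loop at $a_k$* is a Jordan curve through $a_k$ that separates the other two points, regarded as a path from $a_k$ to $a_k$. These are the contours $\Gamma_1,\Gamma_{-1},\Gamma_\infty$ of [1]. A *segment* is a simple arc in $\mathbb C$ joining $1$ and $-1$. Contours are piecewise smooth, with one exception described below, and $w$ is continued along them. The form $qpw\,dz$ is integrable at an endpoint $a_k$ if $\operatorname{ord}_kq\ge m_k$.

### Admissible systems

An *admissible system* consists of three contours $C_k$ and three spaces $V_k\subset\mathcal P_{n-1}$, of dimensions $N_k$ with $N_1+N_2+N_3=n$, chosen as follows.

**Segment case: $m_1+m_2<n$.** Here $C_1,C_2$ are loops at $a_1,a_2$, and $C_3$ is a segment. Put $N=(m_2,\,m_1,\,n-m_1-m_2)$ and
$$V_1=(1-z)^{m_1}\mathcal P_{N_1-1},\quad V_2=(1+z)^{m_2}\mathcal P_{N_2-1},\quad V_3=(1-z)^{m_1}(1+z)^{m_2}\mathcal P_{N_3-1}.\tag{1}$$

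**Loop case: $m_1+m_2\ge n$.** Here $C_k$ is a loop at $a_k$ for each $k$. The $N_k$ are any integers with sum $n$ and $0\le N_k\le\max(0,n-m_k)$, and
$$V_k=\{q\in\mathcal P_{n-1}:\operatorname{ord}_kq\ge n-N_k\}.$$
There are three subcases.

* **(L1)** $t_1<1$. Then $N=(n,0,0)$.
* **(L2)** $t_1\ge1$ and $t_3>n$. Then $m_1+m_2=n$ and $N=(m_2,m_1,0)$, and (1) still holds.
* **(L3)** $1\le t_j\le n$ for all $j$. If $\sum m_j=2n$, then $N_k=n-m_k$. If $\sum m_j=2n-1$, any one of the three numbers $n-m_k$ is lowered by one.

In (L3) it may also happen that $\sum m_j=2n+1$, namely when all $t_j$ are integers. Since $P\not\equiv0$, some $\theta_k$ is then non-real. We fix one such $k$ and lower $m_k$ by one, so that $\sum m_j=2n$. We let both ends of $C_k$ be spirals $\arg\zeta=c\log|\zeta|+\text{const}$ with $c\operatorname{Im}\theta_k>0$. On these spirals $|\zeta^{-\theta_k}|$ is a constant times $|\zeta|^{-t_k+c\operatorname{Im}\theta_k}$, so the integrals still converge.

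**Theorem A.** *Let $\alpha,\beta\in\mathbb C$ with $P\not\equiv0$, and take any admissible system. A polynomial $p\in\mathcal P_n$ satisfies the $n$ conditions*
$$\int_{C_k}q\,p\,w\,dz=0\qquad(q\in V_k,\ k=1,2,3)\tag{2}$$
*if and only if it is a constant multiple of $P$.*

### Strings of zeros

A contour can be deformed through any finite set, so a count of the zeros on it needs additional structure to be meaningful. That structure comes from the Jacobi equation
$$(1-z^2)y''+\bigl(\beta-\alpha-(\alpha+\beta+2)z\bigr)y'+n(n+\alpha+\beta+1)y=0.\tag{3}$$

**Definition.** A *string of length $N\ge1$* is an injective holomorphic map $Z$ from a strip $1-\delta<\operatorname{Re}s<N+\delta$, with $0<\delta<1$, into $\mathbb C\setminus\{\pm1\}$ such that
$$(y/P)(Z(s))=\cot\pi s$$
for some solution $y$ of (3) on the image.

Since $(y/P)'=\text{const}/\bigl((1-z^2)wP^2\bigr)$, a string gives the exact identity
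$$P(Z(s))=\text{const}\cdot\left(\frac{Z'(s)}{(1-Z(s)^2)\,w(Z(s))}\right)^{1/2}\sin\pi s .$$
The zeros of $P$ in its image are therefore exactly $Z(1),\dots,Z(N)$. The model is the Chebyshev case $\alpha=\beta=-\frac12$, where $Z(s)=\cos\bigl(\pi(s-\frac12)/n\bigr)$.

**Theorem B.** *Suppose that $\operatorname{Re}\alpha$, $\operatorname{Re}\beta$ and $\operatorname{Re}(\alpha+\beta)$ are not integers. Then there are an admissible system and, for each $k$ with $N_k\ge1$, a string $Z_k$ of length $N_k$, with the following properties.*

1. *The images of the strings are pairwise disjoint. Hence the points $Z_k(\nu)$, $1\le\nu\le N_k$, are all the $n$ zeros of $P$.*
2. *If $C_k$ is a loop at $a_k$, then $Z_k(s)$ tends to one of the other two singular points as $\operatorname{Im}s\to+\infty$, and to the remaining one as $\operatorname{Im}s\to-\infty$. If $C_3$ is a segment, then $Z_3(s)\to a_3$ in both directions, and the image of each vertical line separates $a_1$ from $a_2$.*
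3. *$C_k$ meets $Z_k(\{1\le\operatorname{Re}s\le N_k\})$ exactly in the arc $Z_k([1,N_k])$, and contains no zero of $P$ outside this arc. If $N_k=0$, it contains no zero.*

*In particular, the number of zeros on each contour equals the number of orthogonality conditions on it.*

For real parameters the arcs are explicit level curves. When $\theta_j\notin\mathbb Z$, $P$ is one of the two Frobenius solutions of (3) at $a_j$. Let $u_j$ be the other one, so that $u_j/P$ is $\zeta^{\theta_j}$ times a nonvanishing holomorphic function. For $\{j,k,l\}=\{1,2,3\}$, let $J_k$ be the component of $\mathbb R\setminus\{\pm1\}$ with endpoints $a_j,a_l$.

**Corollary.** *Let $\alpha,\beta$ be real with $\alpha,\beta,\alpha+\beta\notin\mathbb Z$. The strings can be chosen as follows.*

*(a) Exclude the case (L3) with $\sum m_j=2n-1$. If $C_3$ is a segment, the points $Z_3(\nu)$ are exactly the zeros in $(-1,1)$. If $C_k$ is a loop and $N_k\ge1$, then $u_j,u_l$ can be scaled so that $P=u_j+u_l$ on $J_k$. The level curve $|u_j|=|u_l|$ then crosses $J_k$ at exactly one point. The set $Z_k([1,N_k])$ is an arc of this curve, symmetric about $\mathbb R$ and meeting $\mathbb R$ only at that point.*

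*(b) In the excluded case, the three level curves contain symmetric arcs that have the same two endpoints and are otherwise disjoint. The endpoints are conjugate zeros of $P$, and the $k$-th arc has $n-1-m_k$ zeros in its interior. Theorem B holds for each of the three admissible choices of $N$.*

For example, let $\alpha,\beta<-1$ and $n+\alpha+\beta>-1$, which is the setting of the observation in [1]. Then the zeros consist of exactly

* $n-\lfloor-\alpha\rfloor-\lfloor-\beta\rfloor$ points of $(-1,1)$;
* a string of $\lfloor-\alpha\rfloor$ points on the level curve crossing $(1,\infty)$, along $\Gamma_{-1}$;
* a string of $\lfloor-\beta\rfloor$ points on the level curve crossing $(-\infty,-1)$, along $\Gamma_1$.

In some other regimes [1] distributes the $n$ conditions differently. The distribution that matches the zeros is the one defined above.

Finally, let
$$I(z)=\frac{1-\alpha^2}{4(1-z)^2}+\frac{1-\beta^2}{4(1+z)^2}+\frac{n(n+\alpha+\beta+1)+\frac12(\alpha+1)(\beta+1)}{1-z^2},$$
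so that $U''+IU=0$ is the normal form of (3) [13, (4.24.1)].

**Theorem C.** *Let $Z$ be a string of length $N$, and put $z_\nu=Z(\nu)$.*

*(a) Let $2\le s\le s'\le N-1$ be real. For a suitable branch of $\sqrt I$ along $Z([s,s'])$,*
$$\left|\int_{Z(s)}^{Z(s')}\sqrt{I(z)}\,dz-\pi(s'-s)\right|\le\frac{1.1}{\min(s-1,\,N-s')}.$$

*(b) If $d=\min(\nu-1,N-\nu)\ge10$, then*
$$\left|\frac{z_{\nu+1}-z_\nu}{z_\nu-z_{\nu-1}}-1\right|\le\frac7d .$$

These bounds remain uniform when the parameters approach integers, where the limiting curves of [6] change. Theorem B makes no claim when some $t_j$ is exactly an integer.

## 3. Proof of Theorem A

### $P$ satisfies (2)

By the Möbius symmetry we may assume that the contour under consideration is bounded. Rodrigues' formula says that $Pw$ is a constant times the $n$-th derivative of $(1-z^2)^nw$. Integrate by parts $n$ times. The last integral vanishes because $\deg q<n$. At an endpoint $a_k$ we have $\operatorname{ord}_kq\ge m_k$, so every boundary term is $O(|z-a_k|^{m_k+1}|w|)$. This tends to $0$ along the contour.

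It remains to show that the solutions of (2) form a space of dimension at most one.

### Finite parts

Suppose that $\theta_j$ is not a positive integer, or that $qpw\,dz$ is holomorphic at $a_j$. Let $G_j$ be the primitive of this form obtained by integrating its expansion at $a_j$ term by term, continued to the upper half-plane. The constant $G_j-G_k$ is the finite-part integral from $a_j$ to $a_k$. If $\operatorname{ord}_kq\ge m_k$, then $G_k\to0$ along any of our contours ending at $a_k$.

Put $\Lambda(qp)=G_1-G_2$. For $q\in V_3$ in the segment case, the integral over $C_3$ is a nonzero multiple of $\Lambda(qp)$.

A loop at $a_k$ winds once around $a_j$, for either $j\ne k$, and this multiplies $G_j$ by $e^{\pm2\pi i\theta_j}$. Hence
$$\int_{C_k}qpw\,dz=c\,(G_j-G_k)\ \text{ with }c\ne0,\qquad\text{if }\operatorname{ord}_kq\ge m_k\text{ and }\theta_j\notin\mathbb Z.\tag{4}$$
If $\theta_j$ is a positive integer, the integral is instead $\pm2\pi i$ times the residue at $a_j$.

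**Lemma 1.** *$\mathcal P_{n-1}=V_1\oplus V_2\oplus V_3$.*

*Proof.* For the spaces (1), coprimality gives $V_1\oplus V_2=\mathcal P_{m_1+m_2-1}$, and division with remainder finishes the proof.

In the loop case $V_3=\mathcal P_{N_3-1}$. Suppose $q_1+q_2+q_3=0$ with $q_k\in V_k$. Then $q_1^{(N_3)}=-q_2^{(N_3)}$ has degree less than $N_1+N_2$. It vanishes to order at least $N_2$ at $1$ and at least $N_1$ at $-1$, so it is zero. Thus $\deg q_1<N_3\le n-N_1$, which forces $q_1=0$. Likewise $q_2=0$. The dimensions add up to $n$. ∎

**Lemma 2.** *Let $n\ge0$, with no ordering of the $t_j$ assumed, and suppose that $\theta_3$ is not an integer $\le n$. Let $\mathcal L$ be one of the following functionals:*

* *(i) $\Lambda$, where neither $\theta_1$ nor $\theta_2$ is a positive integer;*
* *(ii) integration against $w\,dz$ over a loop at $a_1$, where $t_1<1$ and $t_2\ge n$.*

*Then $\{p\in\mathcal P_n:\mathcal L(qp)=0\text{ for all }q\in\mathcal P_{n-1}\}$ has dimension at most one.*

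*Proof.* Put $x=(1-z)/2$, write $p=\sum_{h=0}^nc_hx^h(1-x)^{n-h}$, and take $q=x^r(1-x)^{n-1-r}$ with $0\le r<n$. Euler's beta integral and analytic continuation give
$$\mathcal L(qp)=\kappa_r\sum_hc_h\varphi_h(r),\qquad\varphi_h(\xi)=(\alpha+1+\xi)_h\,(\beta+n-\xi)_{n-h}.$$
Up to a nonzero factor, $\kappa_r$ equals
$$\frac{\Gamma(1+r-\theta_1)\,\Gamma(n-r-\theta_2)}{\Gamma(\theta_3)}\ \text{ in (i)},\qquad\frac{\Gamma(1+r-\theta_1)}{\Gamma(1+r+\theta_2-n)\,\Gamma(\theta_3)}\ \text{ in (ii)}.$$
So $\kappa_r$ is finite and nonzero. The polynomial $\sum c_h\varphi_h\in\mathcal P_n$ is therefore a multiple of $\xi(\xi-1)\cdots(\xi-n+1)$.

It remains to check that the $\varphi_h$ are linearly independent. At $\xi=-\alpha-1-g$, with $0\le g\le n$, we have $\varphi_h=0$ for $h>g$, while $\varphi_g=\pm g!\,(\theta_3-n+g)_{n-g}\ne0$. ∎

### Uniqueness

Let $p$ satisfy (2). Call $j$ *resonant* if $\theta_j$ is a positive integer, in which case $\theta_j=m_j$.

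*Case (L1).* Here $t_2\ge n$ and $t_2+t_3>2n$, so $t_3>n$. Apply Lemma 2(ii).

*Segment case and (L2).* Here $t_3>n$ and (1) holds. If $1$ is resonant, the conditions on $C_2$ say that $qpw$ has zero residue at $1$ for all $q\in V_2$. The space $V_2$ represents every class modulo $(1-z)^{m_1}$, so $(1-z)^{m_1}$ divides $p$. If $1$ is not resonant, then either $V_2=0$, or $\theta_1\notin\mathbb Z$ and (4) gives $\Lambda(qp)=0$ on $V_2$. The same holds with $1$ and $2$ interchanged. Also $\Lambda(qp)=0$ on $V_3$.

Let $R$ be the product of $(z-a_j)^{m_j}$ over the resonant $j\in\{1,2\}$, and let $\tilde n=n-\deg R$. The spaces on which $\Lambda(qp)$ has been shown to vanish lie in $R\,\mathcal P_{\tilde n-1}$. They span it, by Lemma 1 and a dimension count. Thus
$$p=R\tilde p,\qquad\tilde p\in\mathcal P_{\tilde n},\qquad\Lambda(R^2\tilde q\tilde p)=0\quad(\tilde q\in\mathcal P_{\tilde n-1}).\tag{5}$$
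Now $R^2w$ is, up to sign, a Jacobi weight. For this weight and degree $\tilde n$, each resonant $\theta_j$ with $j\le2$ is replaced by $-\theta_j$, and $\theta_3$ is unchanged. Lemma 2(i) determines $\tilde p$ up to a factor.

*Case (L3).* If two of the $\theta_j$ were integers, all three would lie in $\{1,\dots,n\}$ and $P$ would vanish identically. The conditions in (L3) are symmetric in the three points, so we may drop the ordering and assume $\theta_2,\theta_3\notin\mathbb Z$.

If also $\theta_1\notin\mathbb Z$, then (4) gives $G_1=G_2=G_3$ for $q$ in each $V_k$. Lemmas 1 and 2(i) apply.

If $\theta_1\in\mathbb Z$, then $\sum m_j=2n$, so $V_1=(1-z)^{m_1}\mathcal P_{n-m_1-1}$. The residue of $qpw$ at $1$ vanishes for $q\in V_2\oplus V_3$. By Lemma 1 this space represents every class modulo $(1-z)^{m_1}$, so $(1-z)^{m_1}$ divides $p$. By (4), $\Lambda(qp)=0$ on $V_1$. This is (5) again, and Lemma 2(i) applies. ∎

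## 4. Building the sphere from pieces

From now on no $t_j$ is an integer. We shall glue a sphere from pieces in which the strings are visible, and then identify it with the $z$-sphere.

Each piece is a polygon with a locally injective meromorphic function $x$, its *chart*, which maps each side onto a straight segment or a ray. We use triangles, exteriors of triangles in the Riemann sphere, and the following two kinds of pieces.

**The block $B_L$.** For an integer $L\ge1$, this is the strip $\frac12\le\operatorname{Re}s\le L+\frac12$, with chart $x=\cot\pi s$ and two corners at $\operatorname{Im}s=\pm\infty$. We have
$$\frac{x+i}{x-i}=e^{2\pi is}.\tag{6}$$
Both sides therefore map onto the segment $(-i,i)$, and each corner has angle $2\pi L$. Vertical lines map onto circular arcs joining $\pm i$. The substrips $\frac12<\operatorname{Re}s<1$ and $L<\operatorname{Re}s<L+\frac12$ map bijectively onto the half-planes $\operatorname{Re}x<0$ and $\operatorname{Re}x>0$. We regard $B_0$ as a single side, so inserting it changes nothing.

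**The piece $W(A,B)$.** Let $A,B>0$ with $A+B>\pi$. Choose $A_0\in(0,\pi)$ with $A_0\le A$ and $\pi-A_0\le B$. Take a half-strip with base angles $A_0$ and $\pi-A_0$. Along its two rays attach infinite sectors, possibly many-sheeted, which enlarge these angles to $A$ and $B$. The result has one finite side and two rays. Its corner at infinity has angle $A+B-\pi$, measured in the chart $1/x$.

We glue sides in pairs by Möbius maps, with the two pieces on opposite sides of the common edge. This gives a closed surface $\Sigma$. Away from the vertices, $\Sigma$ is a Riemann surface on which $x$ continues as a multivalued, locally injective function. Its branches differ by Möbius maps.

**Lemma 3.** *Suppose that the total angle at a vertex is $2\pi t$, where $t>0$ is not an integer. Then the complex structure extends over the vertex. In a suitable local coordinate $\zeta$, a Möbius transform of $x$ equals $\zeta^\theta$ with $\operatorname{Re}\theta=t$. Here $e^{2\pi i\theta}$ is the multiplier of the monodromy of $x$ at the image of the vertex.*

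*Proof.* Cut a neighbourhood of the vertex along an edge, and continue $x$ counterclockwise through the corners. The two copies of the edge differ by a Möbius map $M$. It fixes the image of the vertex, with multiplier $e^{2\pi i\theta}$ where $\operatorname{Re}\theta=t$. This multiplier is not $1$. So after a Möbius change of $x$, the vertex maps to $0$ and $M(x)=e^{2\pi i\theta}x$.

The edges are now circular arcs issuing from $0$. In the coordinate $u=\log x$, for $\operatorname{Re}u$ very negative, they are graphs asymptotic to horizontal lines, with slopes tending to $0$. The corners are stacked one above another. Thus $u$ identifies the cut neighbourhood with the left end of the region between one such graph and its translate by $2\pi i\theta$.

Regluing gives one end of the cylinder $\mathbb C/2\pi i\theta\mathbb Z$. Since $\operatorname{Re}(1/\theta)>0$, the function $\zeta=e^{u/\theta}$ maps this end onto a punctured neighbourhood of $0$. ∎

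**Lemma 4.** *Suppose that $\Sigma$ is a sphere with three vertices, and that a Möbius transform of $x$ equals $\zeta^{\theta_j}$ at the $j$-th vertex. Identify $\Sigma$ conformally with the $z$-sphere so that the $j$-th vertex is $a_j$. Then $x$ is a ratio of two solutions of (3), and $\zeta^{\theta_j}$ is a constant multiple of $u_j/P$.*

*Proof.* The first assertion is the classical argument of Riemann and Schwarz. The Schwarzian differential $\{x,z\}\,dz^2$ is single-valued and holomorphic away from the $a_j$. At $a_j$ it has a double pole with leading coefficient $(1-\theta_j^2)/2$. The same is true for a ratio of independent solutions of (3). The difference is a quadratic differential on the sphere with at most three simple poles, so it is zero.

Consequently $\zeta^{\theta_j}=M(u_j/P)$ for a Möbius map $M$. A circuit around $a_j$ multiplies both $\zeta^{\theta_j}$ and $u_j/P$ by $e^{2\pi i\theta_j}\ne1$. Hence $M(x)=cx$ or $M(x)=c/x$. The second form would make $\zeta^{2\theta_j}$ holomorphic and nonzero at $0$, which is impossible. ∎

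**Affine gluings.** Suppose that $\Sigma$ is a sphere with three vertices as in Lemma 3, and that all gluing maps are affine. Let $v$ be the finite fixed point of the monodromy at a vertex. Then $x-v=\zeta^{\theta'}$, where $\theta'=\theta$ if $x$ is finite at the vertex and $\theta'=-\theta$ otherwise. Call $\theta'$ the *signed exponent*.

The linear parts $e^{2\pi i\theta'_j}$ of the three monodromies have product $1$, so $\sum\operatorname{Im}\theta_j'=0=\sum\operatorname{Im}\theta_j$. Together with Lemma 4 this gives:

> **(∗)** If $\operatorname{Re}\theta_j'=t_j$ for all $j$, and $\theta_j'=\theta_j$ for two values of $j$, then every branch of $x$ has the form $y/P$ with $y$ a solution of (3). In particular, the interior of each block $B_L$ with $L\ge1$ is a string of length $L$.

## 5. Proof of Theorem B

Three constructions establish assertions 1 and 2.

### Construction 1: the segment case

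Start with $B_{N_3}$. We close one side by a cap containing $a_1$ and the other by a cap containing $a_2$. Fix $j\in\{1,2\}$. Write the corresponding side, in the chart $x$, as $[b,b']$, oriented so that the block lies on its right.

*The cap for $t_j<0$.* Attach $W(A,A)$ along $[b,b']$, where $A=\pi/2-\pi t_j$. Glue its two rays to each other by an affine map. The vertex at infinity has angle $2\pi|t_j|$. The dilation factor of the gluing map is free, and we choose it so that the signed exponent is $\theta_j$.

*The cap for $t_j>0$.* Put $\tau=t_j-m_j\in(0,1)$ and $\lambda=e^{2\pi i\theta_j}$. Define $v$ by $b'-v=\lambda(b-v)$.

* If $\tau<\frac12$, then $v$ lies to the left of $[b,b']$. Attach the triangle $vbb'$.
* If $\tau>\frac12$, then $v$ lies to the right. Remove this triangle from the half-plane of the block adjacent to the side.
* If $\tau=\frac12$, then $v$ lies on the side. Mark it as a corner.

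In each case the side is replaced by $[v,b]$ and $[v,b']$, with interior angle $2\pi\tau$ at $v$. Take a block $B_{m_j}$, and change its chart affinely so that its sides map onto $[v,b']$. Glue one of its sides to $[v,b']$ by the identity. Glue $[v,b]$ to its other side by $x\mapsto v+\lambda(x-v)$. The vertex $v$ now has angle $2\pi t_j$ and multiplier $\lambda$, so its exponent is $\theta_j$.

Each cap closes up one side of $B_{N_3}$ and identifies the two corners of that block. The result is a sphere with three vertices. Either kind of cap adds $\pi+2\pi(2m_j-t_j)$ to the angle at the third vertex. That angle is therefore
$$4\pi N_3+2\pi+2\pi(2m_1+2m_2-t_1-t_2)=2\pi t_3,$$
and (∗) applies.

The inserted block $B_{m_1}$ joins $a_1$ to $a_3$ and gives $Z_2$. The block $B_{m_2}$ joins $a_2$ to $a_3$ and gives $Z_1$.

A removed triangle lies in the bounded circular segment between $[b,b']$ and the circular arc through $v$. It therefore lies in $\operatorname{Re}s\le1-\delta$ or in $\operatorname{Re}s\ge N_3+\delta$, for some $\delta>0$. The strip between these bounds survives and gives $Z_3$. Its vertical lines run from $a_3$ to $a_3$ and separate the two caps.

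### Construction 2: the loop case with $t_1<0$

Here $t_2,t_3>n$ and $N=(n,0,0)$. Put $A=\pi(t_2-n)$ and $B=\pi(t_3-n)$, so that $A+B=\pi(1-t_1)>\pi$.

Attach $W(A,B)$ and its mirror image to the two sides of $B_n$, with both angles $A$ at the same corner. Glue corresponding rays by affine maps. We obtain a sphere with two finite vertices of angles $2\pi t_2$ and $2\pi t_3$, and a vertex at infinity of angle $2\pi|t_1|$.

Choose the two dilation factors so that the finite vertices have exponents $\theta_2$ and $\theta_3$. By (∗), the block gives a string of length $n$ joining $a_2$ to $a_3$.

### Construction 3: the loop case with $t_1>0$

Let $\sigma=\sum(t_j-m_j)=2n+1-\sum m_j$, which is $1$ or $2$.

* If $\sigma=1$, let $E$ be a closed Euclidean triangle with angles $\pi(t_j-m_j)$. Put $T=E$ and $L_k=n-m_k$.
* If $\sigma=2$, let $E$ have angles $\pi(1-t_j+m_j)$. Let $T$ be the closure of its exterior in the Riemann sphere, and put $L_k=n-1-m_k$.

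Since $m_1+m_2\ge n$, we have $m_3\le n+1-\sigma$. So all $L_k\ge0$.

**The gluing.** Let $T^*$ be the mirror image of $T$, and let side $k$ be the side opposite corner $k$. Insert $B_{L_k}$ between side $k$ of $T$ and side $k$ of $T^*$ by affine maps, with $T$ on the left of the strip. This gives a sphere with three vertices.

Let $\{j,k,l\}=\{1,2,3\}$. The angle of $T$ at corner $j$ is $\pi(t_j-m_j+\sigma-1)$, and $L_k+L_l=m_j-\sigma+1$. So the total angle at vertex $j$ is $2\pi t_j$. Corresponding sides of $T$ and $T^*$ have equal lengths, so the multipliers have modulus one and the exponents are the $t_j$.

Now shear the gluings. A point of $T^*$ that was attached to the point $s$ on the right side of $B_{L_k}$ is attached instead to $s+i\eta_k$, where $\eta_k=-\operatorname{Im}\theta_k$. By (6), this is still a Möbius gluing.

At the upper end of the block, the logarithmic coordinate is $2\pi is$, and a counterclockwise circuit crosses the block from left to right. At the lower end, the coordinate is $-2\pi is$, and the circuit crosses from right to left. So the shear adds $i\eta_k$ to the exponent at both ends. The exponent at vertex $j$ becomes
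$$t_j+i(\eta_k+\eta_l)=\theta_j ,$$
and Lemma 4 applies.

**Locating the zeros.** The gluing need no longer be affine, so we must find the poles of $f=y/P$, where $y$ is a solution independent of $P$.

On $T$, the function $f$ is a Möbius function of $x$. Let $\omega$ be the pole of this Möbius function; it need not lie in $T$. Define $\omega^*$ in the same way for $T^*$, and reflect it back into the plane of $E$. Different choices of $y$ change $f$ affinely, so they give the same points. Neither point is a corner of $E$, because by Lemma 4 the Möbius function $u_j/P$ vanishes at corner $j$.

Orient $\partial E$ counterclockwise. Let $\varepsilon_k(x)\in(-\pi,\pi]$ be the oriented angle under which side $k$ is seen from $x$, with $\varepsilon_k(\infty)=0$. It equals $\pi$ on side $k$. Elsewhere it is positive exactly on the open half-plane that is bounded by the line of side $k$ and contains the interior of $E$.

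By (6), in the coordinate $s$ of the $k$-th block, $2\pi\operatorname{Re}s\equiv\pm\varepsilon_k\pmod{2\pi}$. The signs for $T$ and $T^*$ are opposite, and the shear preserves $\operatorname{Re}s$. Therefore
$$\varepsilon_k(\omega^*)\equiv-\varepsilon_k(\omega)\pmod{2\pi},\qquad k=1,2,3.\tag{7}$$

We claim that $\omega\notin E$. If $\omega$ were interior to $E$, then (7) would put $\omega^*$ strictly outside all three side lines, which is impossible. If $\omega$ were on side $k$, then (7) would put $\omega^*$ on side $k$ too. For $j\ne k$, both $\varepsilon_j(\omega)$ and $\varepsilon_j(\omega^*)$ would then lie in $(0,\pi)$, contradicting (7).

This proves the claim. Since $\partial E$ has winding number zero about $\omega$, we get
$$|\varepsilon_k(\omega)|<\pi,\qquad\varepsilon_k(\omega^*)=-\varepsilon_k(\omega),\qquad\sum_k\varepsilon_k(\omega)=0.\tag{8}$$

On the $k$-th block, $f$ is a Möbius function of $e^{2\pi is}$ that is finite at $0$ and $\infty$. After an affine change of $f$, it equals $\cot\pi(s-s_k)$. By (8) we can take $|\operatorname{Re}s_k|<\frac12$. The interior of the block thus contains the poles $s_k+1,\dots,s_k+L_k$. If $L_k\ge1$, the coordinate $s-s_k$ gives a string of length $L_k$ joining the two vertices other than $a_k$.

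For $\sigma=1$ we have $L_k=N_k$, and the construction is complete.

**Two more zeros when $\sigma=2$.** The coordinate $s$ continues across side $k$ into $T$. The strip $0\le\operatorname{Re}s<\frac12$ corresponds to the outer half-plane $\{\varepsilon_k\le0\}$, including $\infty$. For small $\delta$, the strip $-\delta<\operatorname{Re}s<\frac12$ corresponds to the complement of a large circular segment containing $E$. Hence it embeds in $T$.

If $\varepsilon_k(\omega)\le0$, the block extended in this way also contains the pole $s_k$. It then gives a string of length $L_k+1$ with the same two ends. Similarly, the $l$-th block gains a pole by extension into $T^*$ if $\varepsilon_l(\omega^*)\le0$.

By (8) there are $k\ne l$ with $\varepsilon_k(\omega)\le0\le\varepsilon_l(\omega)$. Extend block $k$ into $T$ and block $l$ into $T^*$. The strips remain disjoint. The strings now have lengths $n-m_k$, $n-m_l$ and $n-m_j-1$, which is an admissible choice of $N$.

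### The contours

It remains to prove assertion 3. If $N_k=0$, choose $C_k$ to avoid the zeros. Otherwise let $K$ be the closure of $Z_k(\{1\le\operatorname{Re}s\le N_k\})$ in the sphere.

For a loop, $K$ is a closed Jordan domain, or an arc if $N_k=1$. Its boundary contains $a_j$ and $a_l$, and $a_k\notin K$. Continue $Z_k([1,N_k])$ from its left and right ends to $a_k$ by two arcs outside $K$ that avoid the zeros and meet only at their endpoints. The resulting Jordan curve crosses the arc $Z_k(1+i\mathbb R)$ exactly once. That arc joins $a_j$ to $a_l$, so the curve is a loop at $a_k$.

For a segment, the complement of $K$ has two components, containing $a_1$ and $a_2$ respectively. Continue the two ends of $Z_3([1,N_3])$ to these points within the components, avoiding the zeros. ∎

## 6. Proof of the Corollary

For real parameters there are no shears, and the free dilations are trivial. Choose the pieces $W(A,A)$ symmetric. Each construction then has an anticonformal involution fixing the three vertices. On the $z$-sphere it must be complex conjugation.

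On the central block of Construction 1, the involution is $s\mapsto\bar s$. So $Z_3([1,N_3])$ is real. Each curve $Z_3(\nu+i\mathbb R)$ separates $1$ from $-1$, and by injectivity it meets $\mathbb R$ only at $Z_3(\nu)$. Hence $Z_3(\nu)\in(-1,1)$.

On every other block $B_L$, the involution is $s\mapsto L+1-\bar s$. The real points of the block therefore form its central vertical line. If the block joins $a_j$ to $a_l$, this line is $J_k$. In particular, in the segment case the other two strings contain no point of $(-1,1)$.

Let $a_j$ be the upper end of such a block. The function $f=\cot\pi s$ tends to $-i$ at $a_j$ and to $i$ at $a_l$. Since $\theta_j,\theta_l>0$, the ratios $u_j/P$ and $u_l/P$ tend to $0$ at $a_j$ and $a_l$ respectively. We may therefore scale
$$u_j=P\,\frac{f+i}{2i},\qquad u_l=-P\,\frac{f-i}{2i}.$$
Then $u_j+u_l=P$, and $u_j/u_l=-e^{2\pi is}$ by (6). So $|u_j|=|u_l|$ holds on the block exactly when $s$ is real. This proves (a).

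In (b) we have Construction 3 with $\sigma=2$. The gluing is affine, so $\omega=\omega^*=\infty$ by (∗). For each $k$, the real interval $0\le s\le L_k+1$ runs from the point $\infty$ of $T$ to the point $\infty$ of $T^*$. Inside $T$ and $T^*$, these three paths are the outward perpendicular bisectors of the sides, which are disjoint. They are the required arcs. All $\varepsilon_k(\omega)$ vanish, so any pair $k\ne l$ may be used in the last step of Construction 3. ∎

## 7. Proof of Theorem C

For real $s\in[2,N-1]$, put $d(s)=\min(s-1,N-s)\ge1$. The map $Z$ is univalent in the disc of radius $d(s)$ about $s$.

(a) The Kraus–Nehari inequality states that $|\{F,u\}|\le6$ at $u=0$ for every univalent $F$ on the unit disc [18]. Hence $|\{Z,s\}|\le6/d(s)^2$.

We have $\{y/P,z\}=2I(z)$ and $\{\cot\pi s,s\}=2\pi^2$. The chain rule for the Schwarzian gives
$$I(Z)\,Z'^2=\pi^2-\tfrac12\{Z,s\}=\pi^2(1+\rho),\qquad|\rho|\le\frac3{\pi^2d(s)^2}<0.304 .$$
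In this range $|\sqrt{1+\rho}-1|\le1-\sqrt{1-|\rho|}\le0.55|\rho|$. For the corresponding branch of $\sqrt I$,
$$\bigl|\sqrt{I(Z)}\,Z'-\pi\bigr|\le0.53/d(s)^2 .$$
The integral of $d^{-2}$ over $[s,s']$ is at most $2/\min(s-1,N-s')$. This proves (a).

(b) By de Branges' theorem [19], a univalent function $u+\sum_{h\ge2}b_hu^h$ on the unit disc has $|b_h|\le h$. Therefore $z_{\nu\pm1}-z_\nu=\pm Z'(\nu)(1+\rho_\pm)$, where for $d\ge10$
$$|\rho_\pm|\le\sum_{h\ge2}h\,d^{1-h}=(1-1/d)^{-2}-1\le2.35/d .$$
It follows that
$$\left|\frac{1+\rho_+}{1+\rho_-}-1\right|\le\frac{4.7}{0.765\,d}<\frac7d .\qquad∎$$
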